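\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\title[Toothed benzels and the Conway--Lagarias triangles]{Stone tilings of toothed benzels and of the Conway--Lagarias triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact enumeration of the tilings by stones (triangular trimers) of a large class of regions on the hexagonal lattice. For a hexagon with $m$ arbitrarily placed teeth in each of three directions, the number of tilings is the dimension of a space of $\GL_m$-invariants. Every Littlewood--Richardson coefficient is such a number.

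We then obtain a constant term formula for the number of stone tilings of the triangle $T_n$, whose tileability was decided by Conway and Lagarias in 1990.

As an application, we show that this number is divisible by $2^{\lceil m/4\rceil}$, where $m=\lfloor n/3\rfloor$. This solves Problem 20 on Propp's list of open problems on trimer covers.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Lagarias \cite{CL} proved that the triangle $T_n$ on the hexagonal lattice, with $n$ cells along each side, can be tiled by \emph{stones} (triples of pairwise adjacent cells) precisely when $n\equiv0,2,9,11\pmod{12}$. Their paper and Thurston's account of it \cite{Th} founded the theory of tiling groups. That theory does not say how many tilings there are. For dimers, determinants answer this question, but they do not apply to trimers.

Propp \cite{Pr} took up the enumeration of trimer tilings in a list of twenty problems, most of them about regions he called benzels. Several have been solved, in cases where the region and the allowed tiles reduce the problem to a simpler one. Defant, Li, Propp and Young \cite{DLPY} used the abacus bijection. Byun, Ciucu and Lee \cite{BCL} solved Problems 8--11 by applying a factorization theorem for perfect matchings to the domino problems produced by the compression of \cite{DFLPY}. An earlier exact count for a family of trimer packings is due to Lagarias and Romano \cite{LR}.

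Problem 20 of \cite{Pr} concerns the original tilings of Conway and Lagarias. It asks whether their number tends to zero $2$-adically. For tilings by stones alone, the closest earlier work is that of Verberkmoes and Nienhuis \cite{VN}. They described the tilings as networks of domain walls, and computed the entropy of the periodic model by a Bethe Ansatz which they did not prove in general. To our knowledge, no exact formula was known for the triangles.

In this paper we develop a counterpart of the Lindstr\"om--Gessel--Viennot method \cite{Li,GV} for stones. It applies to benzel-like hexagons with arbitrary teeth, and shows that their tilings count invariants in a tensor product of representations of $\GL_m$ (Theorem \ref{main}). We then extend the method to straight boundaries. This gives a formula for the number of tilings of $T_n$ (Theorem \ref{tri}) and an affirmative answer to Propp's question, with a linear rate (Theorem \ref{two}).

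The walls we use are those of \cite{VN}, and the factor $(1+zz')/(z-z')$ that appears below is their two-particle scattering amplitude. The resulting picture is a variant of the honeycombs of Knutson and Tao \cite{KT} and the web diagrams of Gleizer and Postnikov \cite{GP}. Zinn-Justin \cite{ZJ} studied the related square-triangle tilings using free fermions. Our cancellation at a first collision is modeled on \cite{GV,St}, and our treatment of a single straight side on the reflection principle of \cite{GZ}.

Section 2 treats toothed benzels. In Section 3 we state the results on triangles. Section 4 deals with one straight side, and Section 5 with the main difficulty, a corner where two such sides meet. The proofs are completed in Section 6.

\section{A general result}

\subsection{Toothed benzels}
As in \cite{Pr}, we label the cells of the hexagonal lattice by the triples $y\in\Z^3$ with $y_1+y_2+y_3=1$. Two cells are adjacent if their labels differ by some $e_i-e_j$. We write $\M(R)$ for the number of stone tilings of a region $R$.

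A \emph{site} is a triple $x\in\Z^3$ with sum $0$. Set
\[
v(x)=(x_3-x_2,\ x_1-x_3,\ x_2-x_1),\qquad c_i(x)=v(x)+e_i,
\]
where the \emph{color} $i$ is read modulo $3$. Every cell equals $c_i(x)$ for a unique pair $(i,x)$. So the \emph{basic stones} $\{c_1(x),c_2(x),c_3(x)\}$ tile the plane. Shifting the coordinates cyclically is a rotation by $120^\circ$ that permutes the colors.

An \emph{$i$-line} is a set of sites with constant $x_i$, oriented by the vector $f_i=e_{i+1}-e_{i+2}$. The stones pointing opposite to the basic ones are the sets $\{c_{i+1}(x),c_{i+2}(x),c_i(x+f_i)\}$. We say that such a stone has \emph{type $i$}. All remaining stones are called \emph{sources}. The three cells of a source have different colors and belong to different sites.

Let $Q$ be a hexagon of sites, given by inequalities $a_i\le x_i\le b_i$ in which all six bounds are attained. If an $i$-line meets $Q$ and $x$ is its first site past $Q$, we call the cell $c_i(x)$ the \emph{tooth} of that line. Let $\al\subset[a_1,b_1]$, $\be\subset[a_2,b_2]$ and $\ga\subset[a_3,b_3]$ be sets of $m$ integers each. The \emph{toothed benzel} $B(\al,\be,\ga)$ is the union of the basic stones of $Q$ and the teeth of the lines $x_1\in\al$, $x_2\in\be$ and $x_3\in\ga$.\footnote{Propp's $(a,b)$-benzel with $a\equiv b\equiv2\pmod 3$ is the union of the basic stones of such a hexagon $Q$.}

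We list the elements of these sets in decreasing order. For variables $z_1,\dots,z_m$, put
\[
u_k=z_k+z_k^{-1},\qquad w_k=z_k^2,\qquad z^\be=\prod_k z_k^{\be_k},\qquad a_\al=\det\big(z_k^{\al_i}\big),\qquad \eps=(-1)^{\binom m2},
\]
and define the symmetric Laurent polynomial
\[
G_\al=a_\al\prod_k u_k\prod_{k<l}\frac{1+z_kz_l}{z_k-z_l}.
\]
We write $\CT$ for the constant term. Let $V=\mathbb C^m$, and let $V_\al$ be the irreducible representation of $\GL_m$ with highest weight $(\al_1-m+1,\al_2-m+2,\dots,\al_m)$.

\begin{thm}\label{main}
The number of stone tilings of any toothed benzel is
\begin{equation}\label{emain}
\M(B(\al,\be,\ga))=\eps\CT\big[z^\be a_\ga G_\al\big]
=\dim\Big(V_\al\otimes V_\be\otimes V_\ga\otimes{\det}^{m-2}\otimes\textstyle\bigwedge(S^2V)\Big)^{\GL_m}.
\end{equation}
\end{thm}

\begin{cor}\label{lr}
$(a)$ This number is unchanged by every permutation of $\al,\be,\ga$.

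$(b)$ If $\lambda,\mu,\nu$ are partitions with at most $m$ parts and $|\nu|=|\lambda|+|\mu|$, then the Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$ equals $\M(B(\al,\be,\ga))$ for
\[
\al_i=\lambda_i+m-i,\qquad \be_i=\mu_i+m-i,\qquad \ga_i=2-i-\nu_{m+1-i}.
\]
\end{cor}

Part (a) is immediate from \eqref{emain}. In part (b) we have $V_\ga\otimes\det^{m-2}\cong(V_{(\nu_i+m-i)})^*$, and by degree only $\bigwedge^0(S^2V)$ contributes.

\medskip
{\it Remark $1$.} By part (b), deciding which toothed benzels can be tiled by stones includes deciding which Littlewood--Richardson coefficients are nonzero, that is, Horn's problem.

\subsection{Walls and paths}
A \emph{ray} is an infinite run of stones of type $i$, going forward along an $i$-line. An \emph{$(\al,\be,\ga)$-tiling} is a tiling of the plane which, outside a bounded set, consists of basic stones and of rays on the lines $x_1\in\al$, $x_2\in\be$, $x_3\in\ga$.

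Suppose that $c_i(x)$ is covered by a stone containing no other cell of $x$. Then either the other two cells of $x$ lie in a stone of type $i$, or the three cells of $x$ lie in three different stones. In the latter case we call $x$ a \emph{sink}. Thus each source sends out three \emph{walls}, one of each color. The wall of color $i$ is a possibly empty run of stones of type $i$ along an $i$-line, and it ends in a sink or in a ray. In an $(\al,\be,\ga)$-tiling, every stone of type $i$ belongs to a wall.

Give the site $x$ the coordinates $(t,q)=(x_1,-x_3)$, called \emph{time} and \emph{height}. Then
\[
v(t,q)=(t-2q,\ t+q,\ q-2t).
\]
Six stones contain $c_2(t,q)$. They are the basic stone, the stone $\{c_2(t,q),c_3(t,q),c_1(t,q+1)\}$ of type $1$, and the following four:
\[
\begin{array}{c|c|c}
\text{name}&\text{cell of color 3}&\text{cell of color 1}\\ \hline
2&c_3(t+1,q+1)&c_1(t+1,q+1)\\
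-&c_3(t+1,q+1)&c_1(t,q+1)\\
3&c_3(t+1,q)&c_1(t,q)\\
+&c_3(t+1,q)&c_1(t+1,q+1)
\end{array}
\]
Here $2$ and $3$ have types $2$ and $3$, while $+$ and $-$ are sources. We regard each of these four stones as a \emph{step} from the site of its cell of color $2$ to the site of its cell of color $3$. The steps $2$ and $-$ are \emph{rising}, and the steps $3$ and $+$ are \emph{flat}. We say that a step $-$ \emph{emits} at the time it starts, and that a step $+$ emits at the time it ends. In both cases the source covers the cell of color $1$ of the site just above the path at that time.

\begin{lemma}\label{paths}
The $(\al,\be,\ga)$-tilings are in bijection with the families of disjoint paths $\pi_1,\dots,\pi_m$, listed from top to bottom, with the following properties. The path $\pi_k$ begins with infinitely many $2$-steps on the line $x_2=\be_k$, and ends with infinitely many $3$-steps at height $-\ga_{m+1-k}$. The path $\pi_1$ emits once at each time in $\al$, and at no other time. Finally,
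\begin{itemize}
\item[(R)] for each $k$ and $t$, exactly one of the following happens, and it happens once: $\pi_k$ arrives at time $t$ by a $2$-step; $\pi_k$ leaves at time $t$ by a $3$-step; $\pi_{k+1}$ emits at time $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The cells of colors $2$ and $3$ are covered once each precisely when the steps form disjoint paths and every other site carries a basic stone or a stone of type $1$. An emission forces stones of type $1$ above it, up to the next path, or forever if it comes from $\pi_1$. All stones of type $1$ arise in this way. Condition (R) then says that the cell of color $1$ of each site of $\pi_k$ is covered once.
\end{proof}

\begin{lemma}\label{region}
$\M(B(\al,\be,\ga))$ is the number of $(\al,\be,\ga)$-tilings.
\end{lemma}

\begin{proof}
Extend a tiling of $B$ by a ray from each tooth, and by basic stones elsewhere. The sites past $Q$ on an $i$-line violate only the inequalities $x_{i+1}\le b_{i+1}$ or $x_{i+2}\ge a_{i+2}$. Hence these rays are disjoint.

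Conversely, take an $(\al,\be,\ga)$-tiling. By (R), each emission of $\pi_{k+1}$ occurs weakly between two emissions of $\pi_k$. So all walls of color $1$ lie on lines that meet $Q$. By rotation the same holds for the other colors. In particular, all sinks lie in $Q$.

Let $x$ be the first site of the wall of color $1$ of some source. By the table, one of $x$ and $x-f_1$ lies on the $2$-line of that source, and the other on its $3$-line. Both lines meet $Q$, so $x$ is not before $Q$ on its $1$-line, and $x-f_1$ is not past $Q$. By rotation, every wall starts in $Q$ or at the site of the tooth of its line. In the second case it cannot reach a sink, so it is a ray and the tooth belongs to $B$. Thus outside $B$ the tiling is the extension described above.
\end{proof}

\subsection{A determinant}
We now allow the paths to intersect, while keeping (R). The \emph{state} at time $t$ consists of the heights $q=(q_1,\dots,q_m)$ and a set $A\subset\{0,\dots,m\}$. We put $l$ in $A$ if $\pi_{l+1}$ arrives at time $t$ by a step $+$, or if $l\ge1$ and $\pi_l$ arrives by a $2$-step. The paths $\pi_l$ with $l\in A$ are \emph{armed}: they must take a source step before they can take a $3$-step.

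An \emph{$\al$-continuation} of a state is a choice of all later steps such that (R) holds, all paths end with $3$-steps, and $\pi_1$ emits once at each time $a\in\al$ with $a\ge t$, and at no other time $\geq t$. (If $0\in A$, the emission at time $t$ has already been made.) Its weight is the product of a factor $z_k$ for each rising step of $\pi_k$.

For later use we also allow \emph{release times} $t_1\le\dots\le t_m$, before which the corresponding paths may take only $2$-steps. Put $d_0=0$ and $d_l=\max(t_l-t,0)$. Without release times, all $d_l$ are $0$. Define the power series in $\xi$
\[
\varphi_z(\xi)=\frac{z+\xi}{1-z\xi},\qquad P_l(\xi)=\prod_{k=1}^l\varphi_{z_k}(\xi),\qquad P_0=1.
\]

\begin{lemma}\label{det}
The total weight of the $\al$-continuations of a state $(q,A)$ at time $t$ is
\[
\Psi^\al_{t,A}=\det\Big([\xi^{a-t}]\,(z_l\xi)^{d_l}P_l(\xi)\Big)_{a\in\al,\ a\ge t;\ l\in A},
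\]
with rows and columns in increasing order. It is $0$ if the matrix is not square.
\end{lemma}

\begin{proof}
Call $y$ a \emph{trigger} of $\pi_k$ if a step of $\pi_{k+1}$ in the continuation emits at time $y$. If $k\in A$, add the trigger $t+d_k$, and account for the forced $2$-steps before it by the weight $z_k^{d_k}$. This added trigger is the earliest one.

By (R), the triggers $y_1<y_2<\cdots$ are distinct. From $y_i$ to $y_{i+1}$ the path takes some $2$-steps, then one source step, and then $3$-steps. The same holds after the last trigger. An unarmed path takes $3$-steps before its first trigger.

Encode a set of times by the exterior product of the corresponding monomials $\xi^{y-t}$. Subtracting from each factor a multiple of the next one gives
\[
\bigwedge_i\frac{\xi^{y_i-t}}{1-z_k\xi}=\bigwedge_i\ \sum_{y_i\le y<y_{i+1}}z_k^{\,y-y_i}\xi^{y-t}.
\]
This lists the possible starting times $y$ of the source steps, with the weights of the $2$-steps. A source step starting at $y$ either has weight $z_k$ and emits at $y$, or has weight $1$ and emits at $y+1$. This multiplies each factor by $z_k+\xi$. Repeated emissions and repeated triggers are forbidden, and they vanish in the exterior algebra.

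So the emissions of $\pi_k$ are obtained from its triggers by the exterior power of multiplication by $\varphi_{z_k}$. Applying this for $k=m,\dots,1$, we find that the emissions of $\pi_1$ are encoded by $\bigwedge_{l\in A}(z_l\xi)^{d_l}P_l$.
\end{proof}

Suppose that the paths are disjoint before time $t$, and that $\pi_k$ and $\pi_{k+1}$ meet at time $t$. We call this a \emph{collision}. Then $\pi_k$ has just taken a flat step and $\pi_{k+1}$ a rising step, so $k\notin A$. If also $d_{k+1}=0$, every column of the determinant is symmetric in $z_k$ and $z_{k+1}$. Since $q_k=q_{k+1}$, it follows that
\begin{equation}\label{coll}
\CT\big[z^q\,\Psi^\al_{t,A}\,H\big]=0\quad\text{for every antisymmetric Laurent polynomial }H.
\end{equation}

\begin{lemma}\label{cancel}
Suppose that $q_1>\dots>q_m$ and that all $d_l$ are $0$. Then $\eps\CT[z^q\Psi^\al_{t,A}a_\ga]$ is the number of disjoint $\al$-continuations of $(q,A)$ whose final heights form the set $-\ga$.
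\end{lemma}

\begin{proof}
By Lemma \ref{det}, this is the sum of $\eps\CT[z^{q'}a_\ga]$ over all continuations, where $q'$ lists the final heights. Group the continuations that are not disjoint according to their steps up to the first collision. By \eqref{coll}, each group contributes $0$. For the others $q'$ is strictly decreasing, so the summand is $1$ if $q'$ lists $-\ga$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t<\min\al$. No path has yet taken a source step, so the state is $q_k=t+\be_k$, $A=\{1,\dots,m\}$. For $a\ge1$, partial fractions give
\[
[\xi^a]P_l=\sum_{k\le l}z_k^a\,u_k\prod_{k'\le l,\ k'\ne k}\frac{1+z_kz_{k'}}{z_k-z_{k'}}.
\]
So the matrix in Lemma \ref{det} is $(z_k^{a-t})_{a,k}$ times a triangular matrix, and
\begin{equation}\label{start}
z^q\,\Psi^\al_{t,A}=z^\be G_\al.
\end{equation}
The first equality in \eqref{emain} now follows from Lemmas \ref{paths}, \ref{region} and \ref{cancel}.

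Since $a_\ga G_\al$ is antisymmetric, we may replace $z^\be$ by $a_\be/m!$. Put $\Delta(z)=\prod_{k<l}(z_k-z_l)$. The character of $V_\al$ is $a_\al/\Delta$, and that of $\bigwedge(S^2V)$ is $\prod_{k\le l}(1+z_kz_l)$. As $\Delta(z^{-1})=\eps\Delta(z)\prod_kz_k^{1-m}$, the second equality is Weyl's integration formula.
\end{proof}

{\it Remark $2$.} At $z_1=\dots=z_m=1$, $G_\al$ becomes $2^{m(m+1)/2}\prod_{i<j}(\al_i-\al_j)/(j-i)$. This is the number of domino tilings of a dented Aztec rectangle (see \cite[Section 7]{BCL}). So the path families become equinumerous with domino tilings once disjointness and the final heights are dropped.

\section{Solution of an open problem of Propp}

If $n\equiv1\pmod3$, the number of cells of $T_n$ is not divisible by $3$. From now on let $n=3m$ or $n=3m+2$, with $m\geq1$, and put
\[
J=\lfloor m/2\rfloor,\qquad F=\prod_{k=1}^m u_k\prod_{1\le k<l\le m}(u_k+u_l).
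\]

\begin{thm}\label{tri}
The number of stone tilings of $T_n$ is
\begin{multline}\label{etri}
\M(T_n)=\frac1{m!}\CT\Bigg[F\cdot E\cdot\prod_{k\ne l}\Big(1-\frac{w_k}{w_l}\Big)\prod_{k\le l}\Big(1-\frac1{w_kw_l}\Big)^2\\
\times\frac{\prod_i\big(1-\zeta_i^{2i-2J-2}\big)\prod_{i<i'}(1-\zeta_i/\zeta_{i'})(1-\zeta_i\zeta_{i'})^2}{\prod_{i,k}(1-w_k\zeta_i)(1-\zeta_i/w_k)^2}\Bigg].
\end{multline}
Here $1\le k,l\le m$ and $1\le i,i'\le J$, the denominator is expanded in nonnegative powers of the $\zeta_i$, and the constant term is taken in all the $z_k$ and $\zeta_i$. The factor $E$ is $1$ if $n=3m+2$, and $\prod_i(1+\zeta_i)/\prod_k(1+w_k^{-1})$ if $n=3m$.\footnote{The denominator of $E$ divides the product over $k\le l$.}
\end{thm}

For example, $m=3$ gives $\M(T_9)=2$ and $\M(T_{11})=8$.

\begin{thm}\label{two}
$\M(T_n)$ is divisible by $2^{\lceil m/4\rceil}$. In particular, $\M(T_n)\to0$ $2$-adically as $n\to\infty$.
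\end{thm}

This answers Problem 20 of \cite{Pr}.

\medskip
{\it Remark $3$.} Every factor in \eqref{etri} other than $F$ is even in each $z_k$, while $F$ is homogeneous of degree $\binom{m+1}2$ in the $u_k$. So $\M(T_n)=0$ unless $m\equiv0,3\pmod4$. This recovers the necessity of the Conway--Lagarias condition.

\medskip
{\it Remark $4$.} We do not claim that the exponent in Theorem \ref{two} is optimal. For the tileable triangles with $9\le n\le38$, the exponents of $2$ listed in \cite{Pr} are $1,3,2,3,4,3,4,3,5,8,6,8$. Our bounds for them are $1,1,1,1,2,2,2,2,3,3,3,3$.

\medskip
Place the triangle as
\[
T_n=\{y:\ y_1\ge0,\ y_2\ge2-n,\ y_3\ge0\},
\]
and write these inequalities as $y_i\ge-\ell_i$. The cell $c_i(x)$ lies in $T_n$ exactly when $v_i(x)\ge-\ell_i-1$ and $v_j(x)\ge-\ell_j$ for $j\ne i$. So $T_n$ consists of basic stones and of single cells $c_i(x)$ with $v_i(x)=-\ell_i-1$, which we again call teeth. For both values of $n$, the teeth lie on the lines given by
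\[
\al^\circ=\{-1,-3,\dots,1-2m\},\quad \be^\circ=\{m-1,m-3,\dots,1-m\},\quad \ga^\circ=\{2m-1,\dots,3,1\}.
\]

\begin{lemma}\label{inside}
$\M(T_n)$ is the number of $(\al^\circ,\be^\circ,\ga^\circ)$-tilings whose sources all lie in $T_n$.
\end{lemma}

\begin{proof}
Along an $i$-line, $v_i$ decreases and the other two coordinates of $v$ increase. So rays starting from the teeth are disjoint, and they extend any tiling of $T_n$ to the plane.

Conversely, if all sources lie in $T_n$, then $v_j\ge-\ell_j$ along each wall of color $i\ne j$. A sink lies on walls of all three colors, so its basic stone is contained in $T_n$. Therefore the bounded walls lie in $T_n$, and each ray leaves $T_n$ through a tooth.
\end{proof}

The condition on the sources is a real restriction, so Theorem \ref{main} does not count the tilings of $T_n$. We will impose it in terms of paths. By the table in Section 2, for a source step from $x$ to $x'$ the minimum values of $y_1,y_2,y_3$ on the source are
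\begin{equation}\label{minima}
\min\big(v_1(x),v_1(x')\big),\qquad v_2(x)+1,\qquad v_3(x')+1.
\end{equation}

\section{Tilings with one straight side}

The \emph{level} of the site $(t,q)$ is $2q-t=-v_1$. Rising steps raise the level by one, and flat steps lower it by one. For an integer $g$, put
\[
a_\ga^{[g]}=\det\big(z_k^{\ga_i}-z_k^{2g-\ga_i}\big).
\]

\begin{lemma}\label{side}
Let $\al=\{c-1,c-3,\dots,c-2m+1\}$, let $\ell\equiv c\pmod2$, and put $g=-(\ell+c)/2-1$. Assume that $2\be_1+c-2m\le\ell$ and $\ga_m>g$.

$(a)$ The sources of an $(\al,\be,\ga)$-tiling all lie in the half-plane $y_1\ge-\ell$ if and only if $\pi_1$ never reaches level $\ell+2$.

$(b)$ The number of such tilings is $\eps\CT[z^\be a_\ga^{[g]}G_\al]$.
\end{lemma}

\begin{proof}
(a) The level along $\pi_1$ is largest at a site entered by a rising step and left by a flat one. By (R), one of these two steps is a source. So by \eqref{minima} the sources lie in the half-plane exactly when this maximum is at most $\ell$.

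The maximum is attained at a time in $[c-2m,c]$. If it were $\ell+1$, this time would belong to $\al$ by parity. But a path cannot emit between a rising step and a flat step. This proves (a).

(b) We repeat the proof of Lemma \ref{cancel} from time $c-2m$, with $a^{[g]}_\ga$ in place of $a_\ga$. This time we stop a continuation at the first collision or at the first visit of $\pi_1$ to level $\ell+2$. Collisions contribute $0$ by \eqref{coll}.

A first visit to level $\ell+2$ occurs at a time $t=c-2j$ with $j\geq 0$. Then $0\notin A$, and the rows of $\Psi^\al_{t,A}$ extract the coefficients of $\xi,\xi^3,\dots,\xi^{2j-1}$. Every column contains the factor
\begin{equation}\label{phi}
\varphi_{z_1}(\xi)=\frac{z_1(1+u_1\xi+\xi^2)}{1-w_1\xi^2},
\end{equation}
and no other occurrence of $z_1$. Removing the denominator is a unitriangular row operation. Hence $z_1^{-j}\Psi^\al_{t,A}$ is invariant under $z_1\mapsto z_1^{-1}$. Under the same substitution $z_1^{-g}a_\ga^{[g]}$ changes sign. At level $\ell+2$ we have $q_1+j+g=0$, so the constant term vanishes.

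The remaining continuations are disjoint and have all final heights less than $-g$. For them the terms $z_k^{2g-\ga_i}$ contribute nothing. The claim follows from \eqref{start}.
\end{proof}

We apply this to the second side of $T_n$. Let $N(\al,\ga)$ be the number of $(\al,\be^\circ,\ga)$-tilings whose sources lie in $y_2\ge2-n$. Rotate so that $(\be^\circ,\ga,\al)$ takes the role of $(\al,\be,\ga)$, with $c=m$ and $\ell=n-2$. Since $(z_k+z_l)(1+z_kz_l)=z_kz_l(u_k+u_l)$, we have $G_{\be^\circ}=F$. Thus, whenever $\min\al\ge1-2m$ and $\max\ga\le2m-1$,
\begin{equation}\label{rot}
N(\al,\ga)=\eps\CT\big[z^\ga\,a^{[g]}_\al F\big]=\frac{\eps}{m!}\CT\big[a_\ga\,a^{[g]}_\al F\big],\qquad g=-\frac{n+m}2.
\end{equation}

\section{Two straight sides meeting at a corner}

The argument of Lemma \ref{side} needs the later steps to be free of other boundary constraints. So it cannot simply be applied to the three sides in turn. In this section we construct one function that handles the first and third sides together.

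\subsection{The function}
By \eqref{minima} and Lemma \ref{side}(a), the three conditions in Lemma \ref{inside} become:
\begin{itemize}
\item[(S1)] $\pi_1$ never reaches level $2$;
\item[(S2)] $\pi_k$ obeys the release time $t_k=k-(n+m)/2$;
\item[(S3)] from time $1-k$ on, $\pi_k$ takes only $3$-steps, at height $1-2k$.
\end{itemize}
Put $t_*=-2J$. All paths are released by time $t_*$, and (S3) concerns only times from $t_*$ on. For $t\ge t_*$ we take all $d_l$ to be $0$, and we allow any number $r$ of paths.

Let $-2m\le t\le0$, and let $\tau_1<\dots<\tau_j$ be the odd integers in $[t,-1]$. Define linear functionals on power series in $\xi_i$ by
\[
\Lambda_i=\begin{cases}[\xi_i^{\tau_i-t}]-[\xi_i^{2-\tau_i-t}],&\tau_i>t_*,\\[2pt]
[\xi_i^{\tau_i-t}],&\tau_i<t_*,\end{cases}
\]
and let $\Lambda=\Lambda_1\cdots\Lambda_j$. Put $\zeta_i=\xi_i^2$ and
\[
K_r=\frac{\prod_{i<i'\le j}(1-\zeta_i\zeta_{i'})}{\prod_{i\le j}\prod_{k\le r}(1-\zeta_i/w_k)},\qquad
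D_{r,\lambda}=\prod_{k\le r}z_k^{-1}\cdot\det\Big(w_k^{\,i+\lambda_{r+1-i}}-w_k^{-i-\lambda_{r+1-i}}\Big)_{i,k\le r}.
\]
Here $\lambda$ is a partition, and we write $D_r=D_{r,\emptyset}$. For a state $s=(q,A)$ of $r$ paths at time $t$, with $|A|=j$, define
\begin{equation}\label{omega}
\Omega^r_{t,A}=\Lambda\Big[\det\big((z_l\xi_i)^{d_l}P_l(\xi_i)\big)_{i\le j,\ l\in A}\;K_r\Big]D_r,\qquad
\Phi^r_t(s)=\CT\big[z^q\,\Omega^r_{t,A}\big].
\end{equation}

We need two other expressions for $\Omega$. First, the Cauchy--Binet formula gives
\begin{equation}\label{formA}
\Omega^r_{t,A}=\sum_{\al}C_t(\al)\,\Psi^\al_{t,A}\,D_r,\qquad
C_t(\al)=\Lambda\Big[\det\big(\xi_i^{a-t}\big)_{i\le j,\ a\in\al}\,K_r\Big].
\end{equation}
The sum is finite, and runs over sets $\al$ of $j$ odd integers $\ge t$, with columns in increasing order. Each $C_t(\al)$ is a symmetric polynomial in the $w_k^{-1}$ with integer coefficients.

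Second, we use Littlewood's Cauchy identity for symplectic characters \cite{Lit}. For $j\le r$, it states that
\begin{equation}\label{cauchy}
\sum_\lambda s_\lambda(\zeta_1,\dots,\zeta_j)\,D_{r,\lambda}=\frac{K_rD_r}{\prod_{i,k}(1-w_k\zeta_i)},
\end{equation}
where $s_\lambda$ is a Schur polynomial. Its odd orthogonal version is obtained by replacing $i$ with $i-\frac12$ in the exponents of all the determinants, and multiplying the right side by $\prod_i(1+\zeta_i)$.\footnote{For $j=r$, both identities follow from the Cauchy--Binet formula and the Cauchy determinant with entries $1/(\zeta_i+\zeta_i^{-1}-w_k-w_k^{-1})$. For $j<r$, set the extra $\zeta_i$ equal to $0$.} Put
\[
\widetilde P_l(\xi)=P_l(\xi)\prod_{k\le r}(1-w_k\xi^2)=\prod_{k\le l}z_k(1+u_k\xi+\xi^2)\prod_{l<k\le r}(1-w_k\xi^2).
\]
Then \eqref{cauchy} gives
\begin{equation}\label{formB}
\Omega^r_{t,A}=\sum_\lambda\Lambda\Big[\det\big((z_l\xi_i)^{d_l}\widetilde P_l(\xi_i)\big)\,s_\lambda(\zeta)\Big]D_{r,\lambda}.
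\end{equation}

\subsection{Its properties}
We write $s\to s'$ if $s'$ arises from $s$ by adding one step to each path, in such a way that (R) and the release times are obeyed and $\pi_1$ emits exactly at the odd times. Below we always have $r=m$ if $t<t_*$, and $r\ge2j$ if $t>t_*$. At $t=t_*$ both hold for $r=m$. In particular $j\le r$.

\begin{lemma}\label{props}
$(a)$ $\Phi^r_t(s)=0$ if $s$ results from a collision, or if $\pi_1$ has level $2$.

$(b)$ If $t\ge t_*$ and $2-2r\le q_k\le1$ for all $k$, then $\Phi^r_t(s)=0$.

$(c)$ For $t<0$ we have $\Phi^r_t(s)=\sum_{s\to s'}\Phi^r_{t+1}(s')$, provided that either $t<t_*$, or $r=1-t$ and $1-2r\le q_k\le1$ for all $k$.

$(d)$ If $t\ge t_*$ and $r\notin A$, then $\Omega^r_{t,A}$ has degree at most $2r-1$ in $z_r$, and its coefficient of $z_r^{2r-1}$ is $\Omega^{r-1}_{t,A}$.

$(e)$ If $t\ge t_*$, $r=1-t$ and $r\in A$, then the coefficient of $z_r^{2r}$ in $\Omega^r_{t,A}$ is $0$.
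\end{lemma}

\begin{proof}
(a) In a collision, $\pi_k$ has just taken a flat step, so it was released. As $v_2$ increases along paths, the common site has $v_2\geq 2-n$. An unreleased path is at a site with $v_2<1-n$, so $d_{k+1}=0$. Now apply \eqref{coll} to each term of \eqref{formA}.

If $\pi_1$ has level $2$, then $t=-2j$, $q_1=1-j$, $d_1=0$ and $0\notin A$. The first factor in each term of \eqref{formB} is $z_1^j$ times an invariant of $z_1\mapsto z_1^{-1}$. Also $z_1D_{r,\lambda}$ changes sign under this substitution. So the constant term is $0$.

(b) Each monomial of $D_{r,\lambda}$ contains a variable $z_k$ whose exponent is $2r+2\lambda_1-1$ or $-2r-2\lambda_1-1$. The first factor in \eqref{formB} has degrees between $0$ and $2j$ in each $z_k$. For the negative exponent to contribute, we would need $q_k\ge2r+1-2j>1$. Hence, when all $q_k\le1$,
\begin{equation}\label{supp}
\text{the term $\lambda$ in \eqref{formB} contributes to $\Phi^r_t$ only if some }q_k\le1-2r-2\lambda_1.
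\end{equation}
This proves (b).

(c) Let $\al$ consist of odd integers, and let it contain $t$ if $t$ is odd. By Lemma \ref{det},
\[
z^q\Psi^\al_{t,A}=\sum_{s\to s'}z^{q'}\Psi^{\al}_{t+1,A'}.
\]
Indeed, a move that emits at a time $t+1\notin\al$ contributes $0$, because the column $P_0$ then vanishes.

If $t$ is even, then $C_t=C_{t+1}$, and we are done. If $t$ is odd, then $\tau_1=t$. The part of $C_t(\al)$ coming from the term $[\xi_1^0]$ of $\Lambda_1$ is $C_{t+1}(\al\setminus\{t\})$ if $t\in\al$, and $0$ otherwise. This part gives the right side of (c). For $t<t_*$ there is no other part.

For $t>t_*$ we must show that the term $[\xi_1^{2-2t}]=[\xi_1^{2r}]$ of $\Lambda_1$ contributes nothing. We use \eqref{formB}. The argument for \eqref{supp} rules out all $\lambda\ne\emptyset$. For $\lambda=\emptyset$, note that $[\xi^{2r}]\widetilde P_l$ is divisible by $z_1\cdots z_r$. The first factor then has degree at least $1$ in each $z_k$, so a contribution would need some $q_k\le-2r$. This is excluded.

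(d) The determinant in \eqref{omega} does not involve $z_r$. As $z_r\to\infty$, we have $K_r=K_{r-1}+O(z_r^{-2})$ and $D_r=z_r^{2r-1}D_{r-1}+O(z_r^{2r-3})$.

(e) Write $z,u,w$ for $z_r,u_r,w_r$, and expand in powers of $1/z$. We have $\varphi_z(\xi)=u\sum_{a\ge0}(z\xi)^a-z^{-1}$. So if $f(\xi)$ is a power series whose coefficients contain no positive powers of $z$, then
\[
[\xi^a]\big(\varphi_zf\big)=u\,z^af(1/z)+O(1).
\]
Expand the determinant in \eqref{omega} along its last column, whose entries are $\varphi_z(\xi_i)P_{r-1}(\xi_i)$. In the $i$th term, apply this formula to $\Lambda_i$. Since $D_r$ has degree $2r-1$ in $z$, the errors $O(1)$ do not affect the coefficient of $z^{2r}$.

We are left with $u\,(z^{\tau_i-t}-z^{2-\tau_i-t})$, times a minor free of $z$ and $\xi_i$, times $P_{r-1}(\xi_i)K_rD_r$ evaluated at $\xi_i=1/z$. Up to factors free of $z$, these last three factors are
\[
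\prod_{k<r}\frac{1+zz_k}{z-z_k},\qquad
\frac1{(1-w^{-2})\prod_{k<r}(1-w^{-1}w_k^{-1})},\qquad
\frac{w-w^{-1}}{z}\prod_{k<r}(w-w_k)(1-w^{-1}w_k^{-1}).
\]
For the second one, note that the factors $1-\zeta_{i'}/w$ with $i'\ne i$ cancel between the numerator and the denominator of $K_r$. The product of the three is
\[
z\prod_{k<r}(1+zz_k)(z+z_k)=z^r\prod_{k<r}z_k(u+u_k).
\]
As $r=1-t$, the $i$th term depends on $z$ only through
\[
z^{2r}\cdot u\,\big(z^{\tau_i-1}-z^{1-\tau_i}\big)\prod_{k<r}(u+u_k).
\]
The factor following $z^{2r}$ changes sign under $z\mapsto z^{-1}$, so its constant term in $z$ is $0$.
\end{proof}

For a state $s$ at a time $t\ge t_*$, let $W_t(s)$ be the number of its disjoint continuations in which $\pi_1$ emits at the odd times in $[t,-1]$, and (S1) and (S3) hold.

\begin{lemma}\label{corner}
Let $t_*\le t\le0$ and $r=1-t$. Let $s$ be a state of $r$ paths at time $t$, with $q_1>\dots>q_r\ge-2r$ and with $\pi_1$ at level at most $1$. Then $\Phi^r_t(s)=W_t(s)$.
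\end{lemma}

\begin{proof}
By (S3), $W_t(s)=0$ unless $\pi_r$ is unarmed and $q_r=1-2r$. We use induction on $r$. For $r=1$ we have $t=0$ and $\Omega=z_1-z_1^{-3}$, while $-2\le q_1\le0$. The claim holds in this case.

Let $r>1$. If $q_r\ge2-2r$, then $\Phi^r_t(s)=0$ by Lemma \ref{props}(b). If $q_r=-2r$, then $\Phi^r_t(s)=0$ by (d) or (e).

Suppose that $q_r=1-2r$. By (c), $\Phi^r_t(s)$ is the sum of $\Phi^r_{t+1}(s')$ over all moves. By (a) and (b), we may discard the moves that produce a collision, that take $\pi_1$ to level $2$, or in which $\pi_r$ rises. In the remaining moves $\pi_r$ takes a $3$-step if it is unarmed, and a step $+$ if it is armed. In both cases it is unarmed afterwards. Let $s''$ be $s'$ with $\pi_r$ deleted. By (d) and induction,
\[
\Phi^r_{t+1}(s')=\Phi^{r-1}_{t+1}(s'')=W_{t+1}(s'').
\]
If $\pi_r$ took a step $+$, then $\pi_{r-1}$ is armed in $s''$, so $W_{t+1}(s'')=0$. Thus $\Phi^r_t(s)=0$ when $\pi_r$ is armed. When it is unarmed, the sum of the $W_{t+1}(s'')$ is $W_t(s)$.
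\end{proof}

\section{Proofs of the results on triangles}

Let $\al_-$ be the set of elements of $\al^\circ$ less than $t_*$. Let $\mathcal L$ be the set of families of $m$ disjoint paths, defined up to time $t_*$, that start on the lines $\be^\circ$, obey (R) and (S2), and in which $\pi_1$ emits at the times in $\al_-$. Let $\mathcal L_1$ consist of those that also satisfy (S1). Write $s(L)$ for the state of $L\in\mathcal L$ at time $t_*$. By Lemma \ref{inside},
\[
\M(T_n)=\sum_{L\in\mathcal L_1}W_{t_*}(s(L)).
\]

At its release time $\pi_m$ has height $1-(n+m)/2\ge-2m$, and heights never decrease. If $m$ is odd, then $1-t_*=m$, and Lemma \ref{corner} gives $W_{t_*}(s(L))=\Phi^m_{t_*}(s(L))$. If $m$ is even, then $1-t_*=m+1$. In this case we add an unarmed path at height $-2m-1$, and obtain the same equality from Lemmas \ref{corner} and \ref{props}(d).

Now let $s_0$ be the initial state at time $-2m$. Iterate Lemma \ref{props}(c) from $s_0$ up to time $t_*$, and discard collisions using (a). By (a) again, we may either discard or keep the states in which $\pi_1$ has level $2$. Comparing the two choices gives
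\begin{equation}\label{free}
\M(T_n)=\sum_{L\in\mathcal L_1}\Phi^m_{t_*}(s(L))=\Phi^m_{-2m}(s_0)=\sum_{L\in\mathcal L}\Phi^m_{t_*}(s(L)).
\end{equation}

For each set $\al'$ occurring in \eqref{formA} at time $t_*$, expand
\[
C_{t_*}(\al')\,D_m=\eps\sum_\ga c(\al',\ga)\,a_\ga.
\]
The coefficients $c(\al',\ga)$ are integers. Since $C_{t_*}(\al')$ is a polynomial in the $w_k^{-1}$, each $\ga$ that occurs consists of odd integers not exceeding $2m-1$.

By Lemma \ref{cancel}, $\eps\CT[z^q\Psi^{\al'}_{t_*,A}a_\ga]$ counts the disjoint $\al'$-continuations of $s(L)$ ending at $-\ga$. Attaching these to the families $L\in\mathcal L$ produces exactly the tilings counted by $N(\al_-\cup\al',\ga)$. So \eqref{free} becomes
\begin{equation}\label{key}
\M(T_n)=\sum_{\al',\ga}c(\al',\ga)\,N(\al_-\cup\al',\ga).
\end{equation}
Formula \eqref{rot} applies to every term.

\begin{proof}[Proof of Theorem \ref{two}]
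In \eqref{key}, all elements of $\al_-\cup\al'$ and of $\ga$ are odd. By the first expression in \eqref{rot}, $\M(T_n)$ is therefore an integer combination of numbers $\CT[z^eF]$ with $e\in(2\Z)^m$. It suffices to show that each of these is divisible by $2^{\lceil m/4\rceil}$.

Expanding the product that defines $F$ gives
\[
F=\sum_{\mathcal T}\prod_ku_k^{1+\sigma_k(\mathcal T)}.
\]
The sum is over the tournaments $\mathcal T$ on $\{1,\dots,m\}$, and $\sigma_k$ is the outdegree of $k$. As $e$ is even, only the tournaments with all outdegrees odd contribute to $\CT[z^eF]$.

Fix such a sequence of outdegrees. It takes at most $\lfloor m/2\rfloor$ distinct values. Hence there are at least $(m-\lfloor m/2\rfloor)/2\ge m/4$ disjoint pairs of vertices with equal outdegrees. The transpositions of these pairs generate a group of order at least $2^{\lceil m/4\rceil}$, which acts on the tournaments with the given outdegrees. A nontrivial element of this group swaps some pair, and so reverses the edge joining it. The action is therefore free, and the number of these tournaments is divisible by $2^{\lceil m/4\rceil}$.
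\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Insert the second expression in \eqref{rot} into \eqref{key}, and sum over $\ga$. This gives
\begin{equation}\label{almost}
\M(T_n)=\frac1{m!}\CT\Big[F\,D_m\sum_{\al'}C_{t_*}(\al')\,a^{[g]}_{\al_-\cup\al'}\Big].
\end{equation}
The sets $\al'$ correspond to the partitions $\mu$ with at most $J$ parts. In increasing order, the elements of $\al_-\cup\al'$ are $2(i+\mu_{m+1-i})-2m-1$ for $1\le i\le m$. We have
\[
\det\big(\xi_i^{a-t_*}\big)_{i\le J,\ a\in\al'}=s_\mu(\zeta)\prod_i\xi_i\prod_{i<i'}(\zeta_{i'}-\zeta_i).
\]
At time $t_*$, the functional $\Lambda_i$ is $[\xi_i^{2i-1}]-[\xi_i^{4J+3-2i}]$. Therefore
\begin{equation}\label{cmu}
C_{t_*}(\al')=\CT_\zeta\Big[s_\mu(\zeta)\,K_m\prod_i\big(1-\zeta_i^{2i-2J-2}\big)\prod_{i<i'}(1-\zeta_i/\zeta_{i'})\Big].
\end{equation}

If $n=3m+2$, then $g=-2m-1$ and $a^{[g]}_{\al_-\cup\al'}=\eps D_{m,\mu}\prod_kw_k^{-m}$. By \eqref{cauchy},
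\begin{equation}\label{summu}
\sum_\mu s_\mu(\zeta)\,a^{[g]}_{\al_-\cup\al'}=\eps\,\frac{K_mD_m\prod_kw_k^{-m}}{\prod_{i,k}(1-w_k\zeta_i)}.
\end{equation}
If $n=3m$, then $g=-2m$, and we use the odd orthogonal version of \eqref{cauchy} instead. Since
\[
\det\big(w_k^i-w_k^{-i}\big)=\prod_ku_k\cdot\det\big(z_k^{2i-1}-z_k^{1-2i}\big),
\]
the right side of \eqref{summu} is then multiplied by $\prod_i(1+\zeta_i)\prod_kz_k/u_k$. This is the factor $E$.

Finally, the Weyl denominator formula gives
\[
\eps D_m^2\prod_kw_k^{-m}=\prod_{k\ne l}\Big(1-\frac{w_k}{w_l}\Big)\prod_{k\le l}\Big(1-\frac1{w_kw_l}\Big)^2.
\]
Substituting this, together with \eqref{cmu} and \eqref{summu}, into \eqref{almost} yields \eqref{etri}.
\end{proof}

\end{document}
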